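\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\sharpP{\#\mathsf{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inc}{inc}

\begin{document}

\title{Tensor Products and Restrictions of Cluster Characters by the Method of Pivots}
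\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

The cluster characters, or supercharacters, of the unitriangular group $U(n,\F_q)$ span a
subring of its representation ring, and the structure constants of this subring are
non-negative integers. It has been an open problem to find a combinatorial rule for them.
We give such a rule. It holds for all $n$ and $q$, for any number of tensor factors, and also
for restriction to the unitriangular subgroup on any subset of the indices. Each multiplicity
is a sum, without cancellation, of explicit products of powers of $q$ and factors $q^s-1$.
The rule yields the exact order of vanishing of the multiplicity at $q=1$, and identifies the
lowest coefficient as a number of matchings. We also prove that for every fixed $q$ the
computation of these multiplicities is $\sharpP$-complete.

\section*{Introduction}

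Andr\'e \cite{Andre} and Yan \cite{Yan} found a family of characters $\chi(\tau)$ of
$U(n,\F_q)$ which is indexed by labelled rook placements $\tau$, and which serves as a workable
substitute for the irreducible characters. Following Yan we call them {\it cluster characters}.
Since the work of Diaconis and Isaacs \cite{DI} they are also known as supercharacters.
Yan proved that they span a ring \cite[Theorem 7.8]{Yan}:
\[
\chi(\lambda)\otimes\chi(\mu)=\sum_\nu c_{\lambda\mu}^\nu\cdot\chi(\nu),
\]
where the $c_{\lambda\mu}^\nu$ are non-negative integers. His proof is an induction which does
not say what these integers are. The problem of describing them, or the companion multiplicities
for restriction, is recorded as open by Lewis and Thiem \cite{LT}, by Marberg \cite{Marberg}
and by Bragg and Thiem \cite{BT}.

We solve both problems here. The multiplicity in question is, up to a power of $q$, the
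probability that a certain sum of independent random matrices of rank one vanishes above the
diagonal. We compute this probability by Gaussian elimination, sorting the outcomes according to
where the {\it pivots} fall. Once the pivots are prescribed, the probability factors over the
positions of the matrix. The result is the {\it pivot rule} of Theorem \ref{main}. For
$c_{\lambda\mu}^\nu$ it reads as follows: superimpose $\lambda$, $\mu$ and $-\nu$, and sum over
the admissible ways of placing at most one pivot in each column. Each placement contributes one
explicit product of powers of $q$, $q-1$ and $q+1$.

In Section \ref{lowest} we expand the multiplicities in powers of $q-1$ and determine the first
non-zero term. In Section \ref{frames} we show that every restriction multiplicity is, up to a
power of $q$, one of the numbers $c_{\lambda\mu}^\nu$.

It is natural to ask whether the sum in the rule can be replaced by a product, a determinant, or
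some other expression that is easy to evaluate. Section \ref{complexity} shows that it cannot,
unless all functions in $\sharpP$ are computable in polynomial time: for each fixed $q$, the
function $c_{\lambda\mu}^\nu$ is $\sharpP$-complete. This holds already for $q=2$, where
$\lambda$, $\mu$ and $\nu$ are ordinary set partitions.

We end with the earlier work on these multiplicities. Diaconis and Isaacs \cite{DI} extended
the integrality theorem to all algebra groups. Thiem \cite{Thiem} gave a recursive straightening
algorithm, which shows that the multiplicities are polynomial in $q$. Explicit answers were
known in special cases: restriction from $U(n,\F_q)$ to $U(n-1,\F_q)$ (Thiem and Venkateswaran
\cite{TV}, Ly \cite{Ly}), multiplication by a linear character (see \cite{Marberg}), and
restriction of rainbow characters and some of their relatives \cite{LT,BT}. The closest general
result is that of Lewis and Thiem \cite{LT}, who showed that a multiplicity is non-zero exactly
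when a certain bipartite graph has a complete matching. Theorem \ref{qone} refines a criterion of
this kind to a count, and the idea of using such matchings is theirs. They also expressed tensor
products as restrictions; Section \ref{frames} goes in the opposite direction. Counting matrices
over $\F_q$ by the pivots of an elimination is a classical device of $q$-rook theory, see
Haglund \cite{Haglund}.

\section{Basic notations}\label{notation}

Write $U=U(n,\F_q)$ and $[n]=\{1,\dots,n\}$, and fix a non-trivial additive character $\theta$ of
$\F_q$. A {\it position} is a pair $(i,j)$ with $1\le i<j\le n$, thought of as lying in row $i$
and column $j$ of a matrix. The words {\it above} and {\it below} are strict and refer to
positions in the same column. Likewise {\it left} and {\it right} are strict and refer to
positions in the same row. A {\it rook placement} is a set of positions in distinct rows and
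distinct columns.

The group $U$ acts by left and right multiplication on the strictly upper triangular matrices
$X$, and hence on the dual space, which has the basis $\e_{ij}:X\mapsto X_{ij}$. The two-sided
orbits are the {\it adjoint clusters} and the {\it coadjoint clusters}. A {\it cluster function}
is a function of $I+X\in U$ that depends only on the adjoint cluster of $X$. A {\it template} is a
functional $\tau=\sum\tau_{ij}\e_{ij}$ whose support is a rook placement, and an {\it adjoint
template} is a matrix $X$ whose support is a rook placement. For a template $\tau$ put
\[
d(\tau)=\sum_{(i,j)\in\supp(\tau)}(j-i-1),
\]
and let $i(\tau)$ be the number of positions that lie below one element of $\supp(\tau)$ and to
the left of another.

We use the following results of \cite[Sections 2, 3, 5 and 6]{Yan}.
\begin{itemize}
\item[(Y1)] Every coadjoint cluster contains exactly one template, and every adjoint cluster
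contains exactly one adjoint template.
\item[(Y2)] The cluster character $\chi(\tau)$ has at $I+X$ the value $q^{d(\tau)}$ times the
average of $\theta[\lambda(X)]$ over all $\lambda$ in the coadjoint cluster of $\tau$.
\item[(Y3)] The $\chi(\tau)$ form an orthogonal basis of the cluster functions, and
$\langle\chi(\tau),\chi(\tau)\rangle=q^{i(\tau)}$.
\item[(Y4)] $\chi(\tau)$ is the product of the characters $\chi(\tau_{ij}\e_{ij})$ over
$(i,j)\in\supp(\tau)$.
\end{itemize}

\begin{definition}
A {\it mark} is a triple $(i,j,a)$, where $(i,j)$ is a position and the {\it label} $a$ is a
non-zero element of $\F_q$. A {\it diagram} $A$ is a finite multiset of marks. We set
\[
\chi(A)=\prod_{(i,j,a)\in A}\chi(a\e_{ij}),\qquad d(A)=\sum_{(i,j,a)\in A}(j-i-1).
\]
We write $A\sqcup B$ for the union of multisets, and $-A$ for $A$ with all labels negated.
\end{definition}

We regard a template as a diagram. By (Y4), any tensor product
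$\chi(\tau_1)\otimes\cdots\otimes\chi(\tau_r)$ is equal to $\chi(\tau_1\sqcup\cdots\sqcup\tau_r)$.

For $S\subset[n]$ let $U_S\cong U(|S|,\F_q)$ be the subgroup of those $I+X$ with $X$ supported in
$S\times S$. Its cluster characters $\chi_S(\nu)$ are indexed by the templates $\nu$ supported in
$S\times S$. The degree of $\chi_S(\nu)$ is $q^{d_S(\nu)}$, where
\[
d_S(\nu)=\sum_{(i,j)\in\supp(\nu)}|\{\,p\in S:\ i<p<j\,\}|,
\]
while the number $i(\nu)$ is the same for $U_S$ as for $U$. A cluster function on $U$ restricts to
a cluster function on $U_S$, so by (Y3) we may write
\[
\Res_{U_S}\chi(A)=\sum_\nu c_S(A;\nu)\cdot\chi_S(\nu).
\]
These are the numbers we shall compute. They include
$c_{\lambda\mu}^\nu=c_{[n]}(\lambda\sqcup\mu;\nu)$. We write $f_S(A)=c_S(A;0)$ for the
multiplicity of the trivial character.

\section{Random matrices of rank one}\label{random}

Let $A$ be a diagram. To each mark $t=(i_t,j_t,a_t)$ of $A$ we attach two random vectors $u_t$ and
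$v_t$ in $\F_q^n$:
\[
u_t(k)=\begin{cases}0,&k<i_t,\\ 1,&k=i_t,\\ \text{uniform},&k>i_t,\end{cases}
\qquad\qquad
v_t(l)=\begin{cases}\text{uniform},&l<j_t,\\ 1,&l=j_t,\\ 0,&l>j_t.\end{cases}
\]
All the uniform coordinates, for all the marks, are independent. Define the random matrix $M$ by
\[
M_{kl}=\sum_{t\in A}a_t\cdot u_t(k)\cdot v_t(l).
\]

\begin{proposition}\label{average}
\[
\chi(A)(I+X)=q^{d(A)}\cdot\E\,\theta\Bigl[\,\sum_{k<l}M_{kl}X_{kl}\Bigr].
\]
\end{proposition}

\begin{proof}
By independence it is enough to treat a single mark $(i,j,a)$. If $g$ and $g'$ are independent
uniform elements of $U$, then the functional $X\mapsto a\e_{ij}(g'Xg)$ is uniformly distributed
on the cluster of $a\e_{ij}$. Its value is $a\sum_{k<l}g'_{ik}X_{kl}\,g_{lj}$. Row $i$ of $g'$
and column $j$ of $g$ are distributed as $u_t$ and $v_t$, so (Y2) gives the formula.
\end{proof}

Averaging over $U_S$ we obtain:

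\begin{corollary}\label{probability}
$f_S(A)=q^{d(A)}\cdot\Prob(M_{kl}=0\text{ for all $k<l$ in $S$})$.
\end{corollary}

\begin{corollary}\label{reduction}
For a template $\nu$ supported in $S\times S$,
\[
c_S(A;\nu)=q^{\,d_S(\nu)-d(\nu)-i(\nu)}\cdot f_S(A\sqcup-\nu).
\]
\end{corollary}

\begin{proof}
If $i_t,j_t\in S$, then the restrictions of $u_t$ and $v_t$ to $S$ are the random vectors attached
to $t$ for the group $U_S$. So Proposition \ref{average} gives
$\Res_{U_S}\chi(\nu)=q^{d(\nu)-d_S(\nu)}\chi_S(\nu)$. It also shows that $\chi(-\nu)$ is the
complex conjugate of $\chi(\nu)$. Hence
\[
\langle\Res_{U_S}\chi(A),\ \chi_S(\nu)\rangle=q^{d_S(\nu)-d(\nu)}\cdot f_S(A\sqcup-\nu),
\]
and by (Y3) the left side is $q^{i(\nu)}c_S(A;\nu)$.
\end{proof}

\section{The pivot rule}\label{rule}

Fix a diagram $A$ and a subset $S\subset[n]$. We first describe the objects that are summed over,
then compute $f_S(A)$, and finally deduce the rule for all multiplicities. For tensor products
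one takes $S=[n]$, and all the conditions involving $S$ may then be ignored.

\subsection{Pivot sets and their weights}

A position is {\it marked} if it carries at least one mark. Let $m(i,j)$ be the number of marks at
$(i,j)$.

\begin{definition}
A marked position $(i,j)$ is {\it exposed} if $i,j\in S$, there is no marked position above it or
to its right, and the labels of the marks at $(i,j)$ have non-zero sum.
\end{definition}

\begin{definition}
A {\it pivot set} is a set $P$ of positions, called {\it pivots}, such that
\begin{itemize}
\item[(P1)] the pivots lie in distinct columns, and these columns belong to $S$;
\item[(P2)] every marked position in a column $j\in S$ is a pivot or lies below a pivot.
\end{itemize}
An unmarked pivot is called a {\it dot}. A position $(i,j)$ is {\it covered} if it lies below a
pivot or if $j\notin S$.
\end{definition}

\begin{notation}
Let $\eta(i,j)=1$ if $i\in S$ and there is a mark to the right of $(i,j)$, and let $\eta(i,j)=0$
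otherwise. Counting marks with multiplicity, put
\begin{eqnarray*}
k_P(i,j)&=&\#\{\text{marks to the right of }(i,j)\}-\#\{\text{pivots to the right of }(i,j)\},\\
s_P(i,j)&=&k_P(i,j)-\eta(i,j).
\end{eqnarray*}
Let $b(P)$ be the number of positions $(i,j)$ with $i\notin S$ that lie below a pivot.
\end{notation}

\begin{definition}
A pivot set $P$ is {\it admissible} if
\begin{itemize}
\item[(P3)] no exposed position is a pivot;
\item[(P4)] $s_P(c)\ge1$ for every dot $c$.
\end{itemize}
Its {\it weight} is
\[
\wt(P)=q^{b(P)}\prod_{c\text{ covered}}q^{k_P(c)}
\prod_{c\text{ a marked pivot}}q^{s_P(c)}
\prod_{c\text{ a dot}}\bigl(q^{s_P(c)}-1\bigr).
\]
\end{definition}

\begin{lemma}\label{nonneg}
If $P$ is admissible then $k_P(c)\ge s_P(c)\ge0$ for every position $c$.
\end{lemma}

\begin{proof}
Read row $i$ from right to left, starting with $s_P(i,n)=0$. On passing a position $(i,j)$, the
value of $s_P$ increases by $m(i,j)$, decreases by $1$ if $(i,j)$ is a pivot, and decreases by a
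further $1$ if $i\in S$ and $(i,j)$ is the rightmost marked position of the row. At an unmarked
position the value can drop only at a dot, and by (P4) it stays non-negative. At a marked position
it can drop only if $m(i,j)=1$ and both decreases occur. By (P1) and (P2) there is no mark above a
pivot, so $(i,j)$ would then be an exposed pivot, contrary to (P3).
\end{proof}

\subsection{The multiplicity of the trivial character}

\begin{theorem}\label{trivial}
\[
f_S(A)=\sum_P\wt(P),
\]
where $P$ runs over the admissible pivot sets for $A$ and $S$.
\end{theorem}

\begin{proof}
For a subspace $W\subset\F_q^S$, let $\lead(W)$ be the set of those $j$ which occur as the index of
the last non-zero coordinate of a vector in $W$. Then $|\lead(W)|=\dim W$. Put
$S_i=\{j\in S:j>i\}$, and write $W|_{S_i}$ for the projection of $W$ to the coordinates in $S_i$.
Then $\lead(W|_{S_i})=\lead(W)\cap S_i$.

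Let $W_i\subset\F_q^S$ be spanned by the restrictions to $S$ of the vectors $v_t$ with $i_t\le i$,
so that $W_0=0$. The vectors $v=(v_t)$ determine the set of positions
\[
P(v)=\{\,(i,j):\ j\in S_i,\ j\in\lead(W_i),\ j\notin\lead(W_{i-1})\,\}.
\]
It satisfies (P1). It satisfies (P2) because $j_t\in\lead(W_{i_t})$ whenever $j_t\in S$. For
$j\in S_i$, the position $(i,j)$ lies below a pivot of $P(v)$ if and only if
$j\in\lead(W_{i-1})$.

\medskip\noindent{\it Step 1: averaging over the vectors $u_t$.}
Row $i$ of $M$ is
\[
\xi_i+\sum_{i_t<i}a_t\cdot u_t(i)\cdot v_t\,,\qquad\text{where}\quad\xi_i=\sum_{i_t=i}a_t\cdot v_t\,.
\]
Given $v$, the rows are independent, and the restriction to $S_i$ of the sum over $i_t<i$ is
uniform on $W_{i-1}|_{S_i}$. The dimension of this space is the number $\beta_i$ of positions in
row $i$ that lie below a pivot. So row $i$ vanishes on $S_i$ with conditional probability
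$q^{-\beta_i}$ if
\begin{equation}\label{rowcondition}
\xi_i|_{S_i}\in W_{i-1}|_{S_i}\,,
\end{equation}
and with conditional probability $0$ otherwise. For a pivot set $P$, let $E_P$ be the event that
$P(v)=P$ and that \eqref{rowcondition} holds for all $i\in S$. By Corollary \ref{probability},
\begin{equation}\label{stepone}
f_S(A)=\sum_Pq^{\,d(A)-\sum_{i\in S}\beta_i(P)}\cdot\Prob(E_P).
\end{equation}

\medskip\noindent{\it Step 2: elimination in one row.}
Fix $P$ and $i$. Condition on the vectors $v_t$ with $i_t<i$, and suppose that they meet the
requirements of $E_P$ in the rows before $i$. Then $F=S_i\setminus\lead(W_{i-1})$ is the set of
columns of the uncovered positions in row $i$, and
\[
\F_q^{S_i}=W_{i-1}|_{S_i}\oplus\F_q^F .
\]
Let $\pi$ be the projection to the second summand. It fixes the basis vector $e_j$ if $j\in F$, and
sends $e_j$ into the span of $\{e_l:l\in F,\ l<j\}$ if $j\in S_i\setminus F$.

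Let $T$ be the multiset of marks in row $i$, and let $Y$ be the $T\times F$ matrix whose rows are
the vectors $\pi(v_t|_{S_i})$. By the description of $\pi$, the entries of $Y$ are independent, and
$Y_{tj}$ is uniform for $j<j_t$, equal to $1$ for $j=j_t$, and equal to $0$ for $j>j_t$. Denote the
columns of $Y$ by $Y_j$, and let $C_j$ be the span of the $Y_l$ with $l>j$.

The space $W_i|_{S_i}$ is the direct sum of $W_{i-1}|_{S_i}$ and the row space of $Y$. The two
summands have disjoint leading sets, so the pivots of $P(v)$ in row $i$ are given by the leading
set of the row space. In other words, for $j\in F$,
\[
(i,j)\in P(v)\quad\text{if and only if}\quad Y_j\notin C_j .
\]
Put $H=\{y\in\F_q^T:\sum_ta_ty_t=0\}$ if $i\in S$, and $H=\F_q^T$ if $i\notin S$. For $i\in S$,
condition \eqref{rowcondition} says that every column of $Y$ lies in $H$.

Now reveal the columns of $Y$ from right to left. Let $V_j\subset\F_q^T$ be the coordinate subspace
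of the marks with $j_t>j$, and let $z_j$ be the indicator vector of the marks at $(i,j)$. Then
$Y_j$ is uniform on $z_j+V_j$ and independent of the columns to its right. Suppose that those
columns meet the requirements of $E_P$. Then $C_j\subset V_j\cap H$, and $\dim C_j$ is the number
of pivots to the right of $(i,j)$. Since the labels are non-zero, $V_j\cap H$ has codimension
$\eta(i,j)$ in $V_j$. Writing $k=k_P(i,j)$ and $s=s_P(i,j)$, we therefore have
\[
\dim V_j-\dim C_j=k,\qquad\dim(V_j\cap H)-\dim C_j=s\ge0 .
\]
There are three cases.
\begin{itemize}
\item[(1)] $(i,j)$ is unmarked and not in $P$. We need $Y_j\in C_j$, which has probability
$q^{-k}$.
\item[(2)] $(i,j)$ is a dot of $P$. We need $Y_j\in H\setminus C_j$, which has probability
$q^{-k}(q^s-1)$.
\item[(3)] $(i,j)$ is marked. Being uncovered, it is in $P$ by (P2). Here $Y_j\notin V_j$, so
$Y_j\notin C_j$ holds automatically, and we only need $Y_j\in H$. If $i\notin S$ or $\eta(i,j)=1$,
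this has probability $q^{-\eta(i,j)}=q^{-k}q^s$. Otherwise $V_j=0$, $Y_j=z_j$ and $k=s=0$. The
probability is then $0$ if $(i,j)$ is exposed, and $1=q^{-k}q^s$ if it is not.
\end{itemize}
None of these probabilities depends on the values revealed earlier. If $P$ is not admissible, the
first violation of (P3) or (P4) gives a factor $0$. If $P$ is admissible, we obtain
\begin{equation}\label{steptwo}
\Prob(E_P)=\prod_{c\text{ uncovered}}q^{-k_P(c)}
\prod_{c\text{ a marked pivot}}q^{s_P(c)}
\prod_{c\text{ a dot}}\bigl(q^{s_P(c)}-1\bigr).
\end{equation}

\medskip\noindent{\it Step 3: the power of $q$.}
There are $j-i-1$ positions to the left of $(i,j)$, and equally many below it. Hence
\[
\sum_ck_P(c)=d(A)-\sum_{(i,j)\in P}(j-i-1)=d(A)-\sum_{i\in S}\beta_i(P)-b(P),
\]
where the first sum is over all positions. Substituting this and \eqref{steptwo} into
\eqref{stepone} gives the theorem.
\end{proof}

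\subsection{Arbitrary multiplicities}

\begin{theorem}[The pivot rule]\label{main}
Let $A$ be a diagram, let $S\subset[n]$, and let $\nu$ be a template supported in $S\times S$. The
multiplicity of $\chi_S(\nu)$ in $\Res_{U_S}\chi(A)$ is
\[
c_S(A;\nu)=\sum_Pq^{\,d_S(\nu)-d(\nu)-i(\nu)}\cdot\wt(P),
\]
where $P$ runs over the admissible pivot sets for $A\sqcup-\nu$ and $S$. Every term is a positive
integer of the form $q^a\prod_c(q^{s_P(c)}-1)$, with $a\ge0$ and $c$ running over the dots of $P$.
\end{theorem}

\begin{proof}
The formula is Theorem \ref{trivial} combined with Corollary \ref{reduction}. By Lemma
\ref{nonneg} all the exponents in $\wt(P)$ are non-negative, so it remains to check that they
absorb the negative power of $q$.

By (P2), every position below an element of $\supp(\nu)$ lies below a pivot. Exactly
$d(\nu)-d_S(\nu)$ of these positions are in rows outside $S$, so $b(P)\ge d(\nu)-d_S(\nu)$. Each
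of the $i(\nu)$ positions $c$ that lie below one element of $\supp(\nu)$ and to the left of another
is covered and has $\eta(c)=1$. Therefore $k_P(c)=s_P(c)+1\ge1$ at each of them.
\end{proof}

\begin{corollary}\label{tensor}
For templates $\lambda$, $\mu$ and $\nu$,
\[
c_{\lambda\mu}^\nu=\sum_Pq^{-i(\nu)}\cdot\wt(P),
\]
where $P$ runs over the admissible pivot sets for $\lambda\sqcup\mu\sqcup-\nu$ and $S=[n]$. Every
term is a product of non-negative powers of $q$, $q-1$ and $q+1$.
\end{corollary}

\begin{proof}
Each row carries at most three marks, so $s_P\le2$.
\end{proof}

\begin{example}
Let $n=5$, and let $\lambda$, $\mu$ and $\nu$ all have support $\{(1,5),(2,4)\}$, with
$\nu_{15}=\lambda_{15}+\mu_{15}$. Then $i(\nu)=0$ and $(1,5)$ is always a pivot. If
$\nu_{24}=\lambda_{24}+\mu_{24}$, there are seven admissible pivot sets:
\[
\begin{array}{l|l}
\text{other pivots}&\text{weight}\\ \hline
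(1,4)&q-1\\
(1,4),\ (2,3)&(q-1)(q^2-1)\\
(2,4)&1\\
(2,4),\ (2,3)&q-1\\
(2,4),\ (1,3)&q^2(q-1)\\
(2,4),\ (1,2)&q-1\\
(2,4),\ (1,2),\ (2,3)&(q-1)^2
\end{array}
\]
Thus $c_{\lambda\mu}^\nu=q^2(2q-1)$. If $\nu_{24}\ne\lambda_{24}+\mu_{24}$, then $(2,4)$ is exposed
and only the first two sets remain, so $c_{\lambda\mu}^\nu=q^2(q-1)$.
\end{example}

The rule also covers restriction to a product of subgroups $U_S$. This operation underlies the
coproduct of the Hopf algebra of cluster functions \cite{Hopf}.

\begin{corollary}
Let $S_1,\dots,S_r$ be any disjoint subsets of $[n]$. The multiplicity of
$\chi_{S_1}(\nu_1)\times\cdots\times\chi_{S_r}(\nu_r)$ in the restriction of $\chi(A)$ to
$U_{S_1}\times\cdots\times U_{S_r}$ is
\[
q^{-(r-1)d(A)}\prod_{p=1}^rc_{S_p}(A;\nu_p).
\]
\end{corollary}

\begin{proof}
The submatrices of $M$ on the sets $S_p\times S_p$ involve disjoint sets of random coordinates, so
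they are independent. By Proposition \ref{average}, the function $q^{-d(A)}\chi(A)$ takes at
$I+X_1+\cdots+X_r$ the product of its values at the elements $I+X_p\in U_{S_p}$.
\end{proof}

\section{The lowest term at $q=1$}\label{lowest}

The labels enter Theorem \ref{main} only through the set of exposed positions of $A\sqcup-\nu$.
Replacing $q$ by a variable $x$ in the terms of the rule, we get a polynomial $C(x)$ with
$C(q)=c_S(A;\nu)$. It has non-negative integer coefficients as a polynomial in $x-1$. We now find
its first term. Throughout this section, marks and exposed positions are those of $A\sqcup-\nu$.

\begin{definition}
At each marked position $(i,j)$ place $m(i,j)$ distinguishable {\it tokens}. Remove one of them if
$i\in S$ and $(i,j)$ is the rightmost marked position in its row. Remove one more if $j\in S$ and
$(i,j)$ is the highest marked position in its column and is not exposed. A {\it matching} is an
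injective map that assigns to each exposed position $(i,j)$ a token at some $(i',j')$ with $i'<i$
and $j'>j$.
\end{definition}

If both removals apply then the labels at $(i,j)$ sum to zero, so $m(i,j)\ge2$ and there are enough
tokens to remove.

\begin{theorem}\label{qone}
Let $z$ be the number of exposed positions and $N$ the number of matchings. If $N=0$ then $C=0$.
If $N>0$ then $C$ vanishes at $x=1$ to order exactly $z$, and
\[
C(x)\equiv N\cdot(x-1)^z\pmod{(x-1)^{z+1}}.
\]
\end{theorem}

\begin{proof}
A pivot set is determined by its set of dots, since the marked pivots are the highest marked
positions in the columns of $S$ that have no dot. The dots may be any positions in distinct columns
of $S$, each above all the marks of its column. Condition (P3) says that there is a dot above every
exposed position.

Let $P$ satisfy (P1)--(P3). In each column that contains a dot and a mark but no exposed position,
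add an {\it extra} token at the highest marked position. The description of $s_P$ in the proof of
Lemma \ref{nonneg} then becomes
\[
s_P(c)=\#\{\text{tokens to the right of }c\}-\#\{\text{dots to the right of }c\},
\]
where extra tokens are included. Define a {\it supply} for $P$ to be an injective map that assigns
to each dot a token to its right. Making the choices from right to left in each row, we see that a
supply exists if and only if (P4) holds, and that the number of supplies is then the product of
$s_P(c)$ over the dots.

It follows that the term of an admissible $P$ with $r$ dots is $(x-1)^r$ times a polynomial whose
value at $1$ is the number of supplies. We always have $r\ge z$. If $r=z$, then all dots are above
exposed positions and there are no extra tokens. A pivot set with $z$ dots together with a supply is
the same thing as a matching: the exposed position $(i,j)$ is matched to a token at $(i',j')$ when
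the dot $(i',j)$ is supplied by that token. This proves the congruence.

It remains to produce a matching from an arbitrary admissible $P$. Choose a supply. From an exposed
position go up to the dot in its column, then right to the token that supplies this dot. If the
token is extra, go up to the dot in its column and continue in the same way. The walk moves strictly
up and strictly right in turn, so it ends at an original token in an earlier row and a later column.
Each dot and each token has at most one predecessor, so the walks from distinct exposed positions
are disjoint. Their ends define a matching.
\end{proof}

\begin{corollary}
The multiplicity $c_S(A;\nu)$ is non-zero if and only if a matching exists. Modulo $q-1$ it is
congruent to $1$ if no position is exposed, and to $0$ otherwise.
\end{corollary}

The first assertion is, in our notation, the criterion of Lewis and Thiem \cite{LT}. It shows that
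non-vanishing can be decided in polynomial time.

\section{Restrictions as tensor products}\label{frames}

An index outside $S$ can be put back into $S$ at the cost of two new indices and four new marks.

\begin{lemma}\label{onestep}
Let $p\in[n]\setminus S$. On the index set $\{0,1,\dots,n+1\}$ put $S'=S\cup\{0,p,n+1\}$ and
\[
A'=A\sqcup\{(0,n+1,1),\ (0,n+1,-1),\ (0,p,1),\ (p,n+1,1)\}.
\]
Then $f_{S'}(A')=q^{3h}f_S(A)$, where $h=n-|S|-1$ is the number of indices outside $S'$.
\end{lemma}

\begin{proof}
By (P2), every pivot set $P'$ for $A'$ and $S'$ contains $(0,n+1)$ and $(0,p)$. Neither of these is
exposed. If there are no other pivots in row $0$, then $k_{P'}(0,j)=1$ and $s_{P'}(0,j)=0$ for all
$j\le n$. So the rightmost additional pivot in row $0$ would violate (P4). Thus an admissible $P'$
has the form $P\cup\{(0,p),(0,n+1)\}$, where $P$ is a pivot set for $A$ and $S$.

The exposed positions are the same for $A'$, $S'$ as for $A$, $S$, because the new marks lie to the
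right of every old position in row $p$ and above every other position in columns $p$ and $n+1$. At
the old positions outside row $p$, the numbers $k$ and $\eta$ are unchanged. In row $p$ both
increase by $1$. So $s$ is unchanged at all old positions, and $P'$ is admissible if and only if
$P$ is.

We compare the weights. The two new pivots have $s=0$ and contribute $1$. The covered old positions
are the same as before. A position in row $p$ below a pivot gains a factor $q$ from $k$ and loses
one from $b$. The remaining changes are as follows, where $l$ runs over the $h$ indices outside
$S'$. The position $(0,l)$ is covered with $k=1$. The position $(l,n+1)$ is counted by $b(P')$.
If $l<p$ then $(l,p)$ is newly counted by $b(P')$, and if $l>p$ then $(p,l)$ is covered and its $k$
has increased by $1$. Hence $\wt(P')=q^{3h}\wt(P)$, and Theorem \ref{trivial} applies.
\end{proof}

Apply the lemma to the indices $p\notin S$ one after another, and call the two new indices at each
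stage $p^-$ and $p^+$. On the resulting index set define the templates
\[
\rho=\sum_{p\notin S}\e_{p^-p^+}\,,\qquad\kappa=\sum_{p\notin S}(\e_{p^-p}+\e_{pp^+}).
\]

\begin{theorem}\label{restensor}
Let $\lambda$ be a template on $[n]$ and let $\nu$ be a template supported in $S\times S$. Then
$\lambda+\rho$ and $\nu-\kappa$ are templates, and
\[
c_{\lambda+\rho,\,-\rho}^{\,\nu-\kappa}=q^a\cdot c_S(\lambda;\nu),
\]
where $a=3\binom{n-|S|}{2}+d(\nu)-d_S(\nu)+i(\nu)-i(\nu-\kappa)$.
\end{theorem}

\begin{proof}
The template $\rho$ uses only new rows and columns, and $\kappa$ uses no row or column in $S$. This
gives the first assertion. By Lemma \ref{onestep}, the multiplicity of the trivial character in
$\chi(\lambda\sqcup-\nu\sqcup\rho\sqcup-\rho\sqcup\kappa)$ is
$q^{3\binom{n-|S|}{2}}f_S(\lambda\sqcup-\nu)$. Now apply Corollary \ref{reduction} to both sides.
\end{proof}

\section{The complexity of the multiplicities}\label{complexity}

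In this section $q$ is fixed, and templates are given as matrices, so that the size of the input is
polynomial in $n$. We show first that the numbers $f_S(\lambda)$ determine a sum over rook
placements with arbitrary weights, and then that such sums count independent sets in bipartite
graphs. The sums are close relatives of the $q$-permanent, whose complexity at roots of unity is
studied by Hung and Kuo \cite{HK}. Their results are not needed here.

\begin{notation}
For a rook placement $\sigma$ on $[r]$, let $\inc(\sigma)$ be the number of {\it increasing pairs}
in $\sigma$, that is, pairs $(k,l),(k',l')$ with $k<k'$ and $l<l'$. Given an integer $w_{kl}$ for
each position, put $w(\sigma)=\sum_{(k,l)\in\sigma}w_{kl}$ and
\[
Z(w)=\sum_\sigma(q-1)^{|\sigma|}\cdot q^{w(\sigma)-\inc(\sigma)},
\]
where the sum is over all rook placements on $[r]$.
\end{notation}

\begin{lemma}\label{weights}
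Let $B=\max|w_{kl}|$. In time polynomial in $r$ and $B$ one can construct a template $\lambda$ and
a subset $S$, and recover $Z(w)$ from $f_S(\lambda)$.
\end{lemma}

\begin{proof}
There are at most $r^r\le q^{r^2}$ rook placements, so $q^{rB+r^2}Z(w)$ is a positive integer not
exceeding $q^{2rB+2r^2+r}$. With $N=2rB+2r^2+r+2$, it is enough to find this integer modulo
$q^N-1$.

Choose integers $0\le m_{kl}<N$ such that, for all positions $(k,l)$,
\begin{equation}\label{congruence}
(k-1)+(r-l)-\sum_{k'\le k,\ l'\ge l}m_{k'l'}\ \equiv\ w_{kl}\pmod N.
\end{equation}
This can be done in decreasing order of $l-k$. Start from the ordered set $S=[r]$. For each
position $(k,l)$, repeat the following $m_{kl}$ times: insert a new index $i$ immediately before
$k$ and a new index $j$ immediately after $l$, and create the mark $(i,j,1)$. All the new indices
are distinct, so these marks form a template $\lambda$ on the enlarged ordered set.

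Let $X$ be an adjoint template on $S$ with support $\sigma$. For a mark $t$ created from $(k',l')$,
the restriction of $u_t$ to $S$ is uniform in the coordinates $k\ge k'$ and zero in the others.
Likewise $v_t$ is uniform in the coordinates $l\le l'$ and zero in the others. For $a\ne0$ the
average of $\theta(auv)$ over $u,v\in\F_q$ is $q^{-1}$, and distinct elements of $\sigma$ involve
distinct coordinates. So Proposition \ref{average} gives
\[
\chi(\lambda)(I+X)=q^{d(\lambda)}\prod_{(k,l)\in\sigma}\ \prod_{k'\le k,\ l'\ge l}q^{-m_{k'l'}}.
\]

The left orbit of $X$ under $U_S$ is obtained by filling the positions above $\sigma$ arbitrarily,
and the right orbit by filling the positions to the right of $\sigma$. Exactly $\inc(\sigma)$
positions are of both kinds. The size of a two-sided orbit is the product of the sizes of the
one-sided orbits divided by the size of their intersection \cite[Lemma 5.1]{Yan}. So the adjoint
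cluster of $X$ has size
\[
q^{-\inc(\sigma)}\prod_{(k,l)\in\sigma}q^{(k-1)+(r-l)}.
\]
There are $(q-1)^{|\sigma|}$ adjoint templates with support $\sigma$. Averaging $\chi(\lambda)$
over $U_S$ and using (Y1), we find
\[
f_S(\lambda)=q^{d(\lambda)-\binom r2}\cdot Z(w'),
\]
where $w'_{kl}$ is the left side of \eqref{congruence}. Modulo $q^N-1$ the number $q$ is invertible
and $q^N\equiv1$. Hence $Z(w')\equiv Z(w)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{independent}
Given a bipartite graph $G$, one can construct in polynomial time an integer $r$ and weights $w$,
all polynomially bounded, and recover from $Z(w)$ the number of independent sets of $G$.
\end{lemma}

\begin{proof}
An isolated vertex doubles the count, so we may assume that there are none. Let $V_1$ and $V_2$ be
the two classes of vertices, and let $g=|V_1|+|V_2|$. Replace each edge by $g$ parallel edges.

We construct an ordered set of rows and an ordered set of columns. Each edge $e$ gets a row $R(e)$
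and a column $C(e)$. Let $y$ be a vertex, with edges $e_1,\dots,e_\delta$. If $y\in V_1$, form a
block of consecutive rows
\[
y_0<R(e_1)<y_1<\cdots<R(e_\delta)<y_\delta
\]
and a column $y_*$. If $y\in V_2$, form a block of consecutive columns
\[
y_0<C(e_1)<y_1<\cdots<C(e_\delta)<y_\delta
\]
and a row $y_*$. Arrange the blocks in any order, and put the starred rows and columns after all
the blocks. The number $h$ of rows equals the number of columns. Number the rows $1,\dots,h$ and the
columns $h+1,\dots,2h$, and let $r=2h$.

For $y\in V_1$ define
\begin{eqnarray*}
\sigma_y^0&=&\{(y_{p-1},C(e_p)):1\le p\le\delta\}\cup\{(y_\delta,y_*)\},\\
\sigma_y^1&=&\{(y_p,C(e_p)):1\le p\le\delta\}\cup\{(y_0,y_*)\}.
\end{eqnarray*}
For $y\in V_2$ define $\sigma_y^0$ and $\sigma_y^1$ in the same way, with the roles of rows and
columns exchanged and $R(e_p)$ in place of $C(e_p)$. Let $\Gamma$ be the union of all these sets.
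As a bipartite graph on the rows and columns, $\Gamma$ is a disjoint union of the cycles
$\sigma_y^0\cup\sigma_y^1$. So the rook placements with $h$ elements in $\Gamma$ are exactly
\[
\sigma(x)=\bigcup_y\sigma_y^{x_y},\qquad x\in\{0,1\}^{V_1\cup V_2}.
\]

We compute $\inc(\sigma(x))$. The number of increasing pairs inside $\sigma_y^{x_y}$ depends only
on $x_y$. For two vertices of $V_1$, all the rows of one precede all the rows of the other, so the
number of increasing pairs between them depends only on their sets of columns and is constant. The
same holds for two vertices of $V_2$.

Now let $y\in V_1$ and $y'\in V_2$. Consider the rook of $y$ in a given column $\gamma$ and the rook
of $y'$ in a given row $\varrho$. They form an increasing pair if and only if the statements
\[
\text{(a) the row of the first rook precedes $\varrho$},\qquad
\text{(b) $\gamma$ precedes the column of the second}
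\]
are both true or both false. Statement (a) depends only on $x_y$, and (b) only on $x_{y'}$. If
$\gamma=y_*$ then (b) is constant. If $\gamma=C(e)$, the only row between the two possible rows of
the first rook is $R(e)$, so (a) is constant unless $\varrho=R(e)$. In the remaining case $e$ joins
$y$ to $y'$, statement (a) says $x_y=0$, and (b) says $x_{y'}=1$. This pair contributes
$x_y+x_{y'}-2x_yx_{y'}$. Altogether
\[
\inc(\sigma(x))=\alpha+\sum_y\alpha_yx_y-2g\cdot E(x),
\]
where $E(x)$ is the number of edges $yy'$ of $G$ with $x_y=x_{y'}=1$. The integers $\alpha\ge0$ and
$\alpha_y$ are polynomially bounded, and are found by evaluating at $x=0$ and at the unit vectors.

Put $L=2g+r^2+\sum_y|\alpha_y|$. Give the weight $0$ to the positions outside $\Gamma$ and the
weight $-L$ to those in $\Gamma$, and then add $\alpha_y$ to the weight of one position of each
$\sigma_y^1$. In $q^{hL+\alpha}Z(w)$ the term of $\sigma(x)$ is $(q-1)^hq^{2gE(x)}$. Any other rook
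placement has at most $h-1$ elements in $\Gamma$, so the exponent of $q$ in its term is at least
$L-\sum_y|\alpha_y|-r^2=2g$. Therefore
\[
q^{hL+\alpha}Z(w)\equiv(q-1)^h\cdot|\{x:E(x)=0\}|\pmod{q^{2g}}.
\]
The number of independent sets is $|\{x:E(x)=0\}|\le2^g<q^{2g}$, and $q-1$ is invertible modulo
$q^{2g}$. So the congruence determines it.
\end{proof}

\begin{theorem}\label{hard}
For every fixed prime power $q$, each of the following functions is $\sharpP$-complete under
polynomial-time Turing reductions:
\begin{itemize}
\item[(1)] the multiplicity $f_S(\lambda)$ of the trivial character in the restriction of a cluster
character $\chi(\lambda)$ to $U_S$;
\item[(2)] the multiplicity $c_{\lambda\mu}^\nu$ of $\chi(\nu)$ in $\chi(\lambda)\otimes\chi(\mu)$.
\end{itemize}
\end{theorem}

\begin{proof}
Admissibility of a pivot set can be checked in polynomial time, and its term in Theorem \ref{main}
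is a positive integer that can be computed in polynomial time. Thus $c_S(A;\nu)$ counts the pairs
consisting of an admissible $P$ and an integer between $1$ and the term of $P$. Both functions are
therefore in $\sharpP$.

Provan and Ball \cite{PB} proved that counting the independent sets of a bipartite graph is
$\sharpP$-complete. Lemmas \ref{independent} and \ref{weights} reduce this problem to (1), and
Theorem \ref{restensor} with $\nu=0$ reduces (1) to (2).
\end{proof}

\end{document}
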